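\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem*{criterion}{Criterion $\bigstar$}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ps}[1]{[\![#1]\!]}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sw}{sw}

\begin{document}
\title[Conjugacy of parabolic germs in characteristic $p$]{Formal and analytic conjugacy of parabolic germs over non-Archimedean fields of positive characteristic}
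\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Parabolic germ, analytic classification, wild ramification}

\begin{abstract}
Over a complete non-Archimedean field of characteristic $0$, two germs tangent to the identity are analytically conjugate as soon as they are formally conjugate. We settle the corresponding problem in characteristic $p$.

Let $f$ be a parabolic germ of infinite order over an algebraically closed complete non-Archimedean field of characteristic $p$, with lower ramification numbers $i_n$. If $i_n/p^n$ is bounded, which is the generic case, then every formal conjugacy from $f$ to another germ converges. Otherwise the formal class of $f$ contains uncountably many analytic classes. One step in the proof of convergence echoes the dominance argument with which Ren proved divergence at irrationally indifferent fixed points.

As an application, the formal and analytic classes of $z+az^{n+1}$, $a\neq0$, coincide exactly when $p\nmid n+1$.
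\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{germ} over a complete valued field we mean a power series $f(z)=\lambda z+a_2z^2+\cdots$ with $\lambda\ne0$ and positive radius of convergence. Two germs $f,g$ are \emph{formally conjugate} if $h\circ f=g\circ h$ for an invertible formal series $h$, and \emph{analytically conjugate} if $h$ can be chosen convergent. We call $f$ \emph{rigid} if every germ formally conjugate to $f$ is analytically conjugate to it.

If $\lambda$ is not a root of unity, rigidity is the same as linearizability. Over non-Archimedean fields of characteristic $0$ it always holds, by Herman and Yoccoz \cite{HY83}. In characteristic $p$ it often fails, as shown by Lindahl \cite{Lin04} and Ren \cite{Ren}. For series with $\lambda=0$, Ruggiero \cite{Rug15} proved that the formal and analytic classifications agree in characteristic $p$.

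The remaining germs are the \emph{parabolic} ones, for which $\lambda$ is a root of unity. Over $\mathbb C$, no parabolic germ of infinite order is rigid, by \'Ecalle \cite{Eca81} and Voronin \cite{Vor81}. Over non-Archimedean fields of characteristic $0$, every germ tangent to the identity is rigid; see Jenkins and Spallone \cite{JS}. This leaves the following.

\begin{question}\label{question}
Which parabolic germs are rigid in positive characteristic?
\end{question}

\begin{notation}
Let $K$ be an algebraically closed field of characteristic $p>0$, complete for a nontrivial real valuation $v$, with valuation ring $\cO$. If $f$ is parabolic of infinite order and $\lambda$ has order $q$, write
\[
f^{\circ qp^n}(z)=z+\delta_nz^{i_n+1}+\cdots,\qquad\delta_n\ne0 .
\]
The $i_n=i_n(f)$ are the \emph{lower ramification numbers} of $f$. We call $f$ \emph{slowly ramified} if $i_n/p^n$ is bounded.
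\end{notation}

The numbers $i_n$ are formal invariants. They were studied by Sen \cite{Sen69}, Keating \cite{Kea92}, and Laubie and Sa\"ine \cite{LS98}. Wintenberger \cite{Win04} showed that formal series of infinite order tangent to the identity come from $\ZZ_p$-extensions of local fields. On the analytic side, the closest results concern periodic points.

\begin{theorem}[\cite{LRLb}, Theorem~A and Corollary~C]\label{LRL}
Fix $\lambda$ of order $q$. Outside the zero set of a nonzero polynomial in $a_2,\dots,a_{2q+1}$, one has $i_n=q(1+p+\cdots+p^n)$ for all $n$, and $0$ is isolated among the periodic points of $f$.
\end{theorem}

Versions for higher multiplicity are proved in \cite{NRL,Nor}. To our knowledge, Question~\ref{question} has not been answered even for $z+z^2$. We answer it for all germs.

\begin{theorem}\label{main}
Let $f$ be a parabolic germ over $K$.
\begin{enumerate}
\item If $f$ has finite order, then it is rigid.
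\item If $f$ is slowly ramified, then every formal conjugacy from $f$ to a germ converges. In particular $f$ is rigid.
\item In all other cases, the germs formally conjugate to $f$ form uncountably many analytic conjugacy classes.
\end{enumerate}
\end{theorem}

By Theorem~\ref{LRL}, a generic parabolic germ with any prescribed multiplier is therefore rigid. Part (2) passes at once to complete subfields of $K$. Its hypothesis can be verified on finitely many coefficients; see Criterion~$\bigstar$ in \S\ref{s:statement}. Here are two applications.

\begin{theorem}\label{binomial}
Let $n\ge1$ and $a\neq0$. Then $z+az^{n+1}$ is rigid if and only if $p\nmid n+1$. Moreover, no germ of infinite order with $f'=1$ identically is rigid.
\end{theorem}

For $0<|\lambda-1|<1$, Ren \cite{Ren} proved that $\lambda z+az^{n+1}$ is linearizable exactly when $p\mid n+1$. So the answer is reversed at $\lambda=1$.

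\begin{theorem}\label{isolated}
The origin is an isolated periodic point of every slowly ramified germ.
\end{theorem}

One step of the convergence proof echoes an idea from \cite{Ren}, whose terminology we borrow. Ren sorts the small divisors into levels $p^k$, controls each level by a \emph{congruence property}, and proves a \emph{dominance property}: an obstruction that appears at one level cannot cancel at any later level, and costs a definite amount at each. For him this forces divergence. In our situation the accumulated cost is incompatible with the existence of a formal conjugacy, so the obstruction never appears.

Ren's estimates require $\lambda\neq1$, and our two properties are statements about extensions of valued fields. For these we use the field of norms \cite{Win83}, Lubin's lifting to characteristic $0$ \cite{Lub95}, ramification estimates of the kind found by Tate \cite{Tat67} and Hyodo \cite{Hyo87}, and the discriminant function of L\"utkebohmert \cite{Lut93}.

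\section{Preliminaries}

A \emph{local field} is a complete discretely valued field $E$, of characteristic $0$ or $p$, whose residue field is algebraically closed of characteristic $p$. Unless stated otherwise the residue field is $K$. We write $O_E$ for the valuation ring, $\ord$ for the valuation, $\bar x$ for reduction, and $[a]$ for the Teichm\"uller representative. Note that $\ord$ is unrelated to $v$.

\subsection{Expansions}
Given a uniformizer $\pi$, each $x\in E$ is uniquely a sum $\sum[a_i]\pi^i$ of \emph{monomials}. For a perfect subring $R$ of the residue field, let $R\ps\pi$ be the set of $x\in O_E$ with all $a_i\in R$.

\begin{lemma}\label{expansion}
Let $S$ be the image of $W(R)\ps z\to O_E$, $z\mapsto\pi$, and suppose $p\in\pi S$. Then $S=R\ps\pi$.

Let $E_0\subset E$ be a local subfield with the same residue field and a uniformizer $\pi_0\in\pi^d(1+\pi S)$. If $x\in O_{E_0}\cap(S+\pi_0^NO_E)$, then the first $N$ coefficients of $x$ with respect to $\pi_0$ lie in $R$. In particular $S\cap E_0=R\ps{\pi_0}$, and $S$ is free over this ring with basis $1,\dots,\pi^{d-1}$.
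\end{lemma}

\begin{proof}
Every $x\in S$ equals $[\bar x]+\pi x'$ with $\bar x\in R$ and $x'\in S$. Iterating gives $S=R\ps\pi$. Hence $S\cap\pi_0O_E=\pi_0S$, and the rest follows by repeated division by $\pi_0$.
\end{proof}

Call $t>0$ \emph{generic} if $t\notin v(K^\times)$. Any countable subset of $K$ lies in a nontrivially valued, complete, algebraically closed subfield with countable value group. Passing to such a subfield, we may assume that generic numbers are dense. The letters $t,t',t_j$ always denote generic numbers.

\begin{notation}
Assume $p\in\cO\ps\pi$, which is automatic if $E$ has characteristic $p$. The \emph{weight} of $[a]\pi^i$ is $v(a)+it$. Let $w_t(x)$ be the infimum of the weights in the expansion of $x$, and put
\[
B_t=\Big\{\sum[a_i]\pi^i\in E\ \Big|\ v(a_i)+it\to\infty\Big\},\qquad A_t=B_t\cap O_E .
\]
Let $I_t=\{x\in\pi A_t\mid w_t(x)>0\}$.
\end{notation}

In characteristic $p$, $A_t$ is the ring of functions on the disc $v(\pi)\ge t$.

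\begin{lemma}\label{rings}
\begin{enumerate}
\item $B_t$ is a ring, $w_t$ is a valuation on it, and $B_t$ is dense in the completion $H_t$ of its fraction field. A series in $B_t$ whose terms tend to $0$ both for $\ord$ and for $w_t$ has its sum in $B_t$.
\item If $t'\ge t$ and $x\in B_t$, then $w_{t'}(x)\ge w_t(x)+(t'-t)\ord x$. If $x\in A_t^\times$, then $w_{t'}(x)=v(\bar x)$.
\item A nonzero element of $B_t$ is a unit of $B_{t'}$ for all large $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a $\pi$-adically convergent sum of terms $\pm[a]\pi^i$. Since $\cO\ps\pi$ is a ring, the coefficient of $\pi^n$ in the sum has valuation at least the least $v(a)$ among the terms with $i\le n$. So a lower bound on the weights is preserved by summation, and so is the property that the weights tend to infinity.

As $t$ is generic, a nonzero $x\in B_t$ has a unique monomial of least weight, which we call \emph{dominant}. Dominant monomials multiply, and a geometric series approximates $1/x$ by elements of $B_t$. This proves (1). The inequality in (2) is clear, and the dominant monomial of a unit of $A_t$ must have degree $0$. Finally, for large $t'$ a nonzero $x$ is a monomial times an element of $1+I_{t'}\subset A_{t'}^\times$.
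\end{proof}

\begin{lemma}\label{hensel}
Let $G=\sum g_jY^j$ with $g_j\in A_t$ and $w_t(g_j)\ge0$, and let $y\in\pi O_E$ be a root of $G$.
\begin{enumerate}
\item If $g_0$ and $g_1-1$ lie in $I_t$, then $y\in I_t$.
\item If $G'(y)\ne0$, then $y\in I_{t'}$ for all large $t'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Iterate $Y\mapsto Y-G(Y)$ starting from $0$. The successive differences tend to $0$ both for $\ord$ and for $w_t$, and the limit is the unique root in $\pi O_E$.

(2) Let $x$ be a long truncation of the expansion of $y$. For large $t'$, Lemma~\ref{rings} shows that (1) applies to $G(x+G'(x)Y)/G'(x)^2$ and its root $(y-x)/G'(x)$.
\end{proof}

\subsection{Discriminants}
On a finite \'etale $H_t$-algebra, let $w_t$ be the minimum of the valuations of the field factors. If $x$ has characteristic polynomial $X^N+q_1X^{N-1}+\cdots$, then $w_t(x)=\min_j w_t(q_j)/j$. The \emph{discrepancy} of a basis $b=(b_i)$ is
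\[
d_t(b)=w_t(\disc b)-2\sum_iw_t(b_i)\ge0 .
\]
It does not change when the $b_i$ are multiplied by nonzero scalars.

\begin{lemma}\label{adapted}
Let $P$ be a finite free, generically \'etale $B_t$-algebra, and let $\Lambda$ be the integral closure of $O_E$ in $P\otimes E$. Call a $B_t$-basis of $P$ \emph{adapted} if it is also an $O_E$-basis of $\Lambda$. For every basis of $P\otimes H_t$ there is an adapted basis whose discrepancy is not larger.
\end{lemma}

\begin{proof}
After scaling one vector, the given basis is obtained from a basis of $P$ by a product of elementary matrices over $H_t$. Approximating their entries in $B_t$ gives a basis $b$ of $P$ with the same discrepancy. Multiplying by powers of $\pi$, we may assume $b_j\in\Lambda$.

If $b$ does not span $\Lambda$, some nontrivial combination $y=\sum[c_j]b_j$ lies in $\pi\Lambda$. Choose $i$ minimizing $v(c_i)+w_t(b_i)$, and replace $b_i$ by $y/\pi$. The discriminant is multiplied by $([c_i]/\pi)^2$, so the discrepancy does not increase. The colength in $\Lambda$ drops, so this process ends.
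\end{proof}

\subsection{Towers}
\begin{definition}
A \emph{tower} is a totally ramified $\ZZ_p$-extension $L_\infty=\bigcup L_m$ of a local field $L_0$, with $[L_m:L_0]=p^m$, together with a generator $\sigma$ of its Galois group and norm-compatible uniformizers $\pi_m\in L_m$.
\end{definition}

Write $\ord(\sigma^{p^k}\pi_m-\pi_m)=i_k+1$ for $k<m$, where $\ord$ is taken in $L_m$. The number $i_k$ does not depend on $m$. Put $r_m=\lceil(p-1)i_m/p\rceil$. The upper breaks are $u_0=i_0$ and $u_k=u_{k-1}+(i_k-i_{k-1})/p^k$. We use the following facts. The first three are in \cite[\S\S2--4]{Win83}.

\begin{enumerate}
\item[(F1)] In a totally ramified cyclic $p$-extension with smallest break $i$, the norm is additive on integers modulo the $\lceil(p-1)i/p\rceil$-th power of the maximal ideal of the base.
\item[(F2)] The norm-compatible sequences $x=(x_m)$ form a field $X=K(\!(z)\!)$, where $z=(\pi_m)$, and $O_X=\varprojlim O_{L_m}/\pi_m^{r_m}$. If $x=\sum c_jz^j\in O_X$, then $x_m\equiv\sum[c_j^{1/p^m}]\pi_m^j\pmod{\pi_m^{r_m}}$. Writing $\sigma z=f(z)$, we have $i_k(f)=i_k$. We call $f$ the \emph{series of the tower}.
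\item[(F3)] The tilt of $\widehat{L_\infty}$ is canonically the completed perfection of $X$. In characteristic $p$ the tilt is $\widehat{L_\infty}$ itself, and $z=\lim\pi_m^{p^m}$.
\item[(F4)] In characteristic $0$, $u_{k+1}-u_k=\ord_{L_0}(p)$ for large $k$ \cite[\S3.1]{Tat67}. In characteristic $p$, $u_{k+1}\ge pu_k$ for all $k$, and the Artin--Schreier--Witt extension of $\FF_p(\!(1/x)\!)$ given by $[x]$ has $u_k=p^k$ \cite{Tho05}.
\end{enumerate}

Replacing $z$ by the uniformizer $h(z)$ replaces the series of the tower by $h\circ f\circ h^{-1}$.

Finally, let $f$ be any series of infinite order tangent to the identity, and let $U$ be the operator of composition with $f^{\circ p^n}$. From $U^p-1=(U-1)^p$ we get
\begin{equation}\label{monotone}
i_{n+1}\ge pi_n .
\end{equation}
So if $f$ is not slowly ramified, then $i_n/p^n\to\infty$.

\section{Convergence criterion}

We state the criterion and the two properties behind it in \S\ref{s:statement}, and deduce the criterion in \S\ref{s:deduce}. The dominance property is proved in \S\ref{s:dominance} and the congruence property in \S\ref{s:congruence}.

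\subsection{Statement of the criterion}\label{s:statement}

\begin{criterion}
Let $f$ be a parabolic germ of infinite order with $i_{n+1}<(p^2-p+1)i_n$ for some $n\ge0$. Then every formal conjugacy from $f$ to a germ converges.
\end{criterion}

\begin{proposition}[Congruence property]\label{congruence}
Let $f=\sum a_jz^j\in K\ps z$ be tangent to the identity and of infinite order.
\begin{enumerate}
\item Up to isomorphism there is a unique tower with series $f$, that is, with
\begin{equation}\label{cong}
\sigma\pi_m\equiv\sum_j[a_j^{1/p^m}]\pi_m^j\pmod{\pi_m^{r_m}}\qquad(m\ge0).
\end{equation}
It has characteristic $0$ if and only if $f$ is slowly ramified.
\item If $f\in\cO\ps z$, then $S_m=\cO\ps{\pi_m}$ is a $\sigma$-stable ring, and $\pi_m\in\pi_{m+1}^p(1+\pi_{m+1}S_{m+1})$.
\item Let $f$ be convergent and slowly ramified. Then $0$ is an isolated periodic point. After a linear conjugation, $f\in\cO\ps z$, and $\tau\pi_m-\pi_m$ is a monomial times a unit of $S_m$ for all $m$ and all $\tau\ne1$ in $\Gal(L_m/L_0)$.
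\end{enumerate}
\end{proposition}

Part (1) is due to Wintenberger; see \cite{Win04}. We give a construction that also yields (2) and (3).

\begin{proposition}[Dominance property]\label{dominance}
Let $F_0$ be complete for a real valuation $w$ with $0<w(p)<\infty$. Let $\bigcup F_k$ be a $\ZZ_p$-extension of $F_0$ with generator $\sigma$, and put
\[
\mu_k=\inf_{x\in F_{k+1}^\times}w\big(\sigma^{p^k}x/x-1\big).
\]
Then, for all $k$:
\begin{enumerate}
\item $(p-1)\mu_k\le w(p)$, and $w(\Tr_{F_{k+1}/F_k}x)\ge w(x)+(p-1)\mu_k$ for all $x\in F_{k+1}$;
\item $\mu_{k+1}\ge\min\{\tfrac32\mu_k,\ w(p)/2p\}$.
\end{enumerate}
\end{proposition}

The hypothesis of Criterion~$\bigstar$ is equivalent to slow ramification; compare \cite{LS98}. Indeed, if it fails then $i_n/p^n$ is unbounded. Conversely, if $i_n/p^n$ is unbounded, the tower of $f^{\circ q}$ has characteristic $p$. Then (F4), applied to $L_\infty/L_n$, gives $i_n+(i_{n+1}-i_n)/p\ge pi_n$ for every $n$.

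\subsection{Proof of the criterion assuming Propositions~\ref{congruence} and~\ref{dominance}}\label{s:deduce}
Here $E$ has characteristic $0$ and $p\in\cO\ps\pi$.

\begin{lemma}\label{free}
A finite projective $B_{t_0}$-module $P$ becomes free over $B_t$ for every $t>t_0$.
\end{lemma}

\begin{proof}
View $P$ as a direct summand of $B_{t_0}^n$. Let $M=P\cap A_{t_0}^n$, with reduction $\bar M\subset K^n$. The supremum of $w_{t_0}$ over all lifts defines a norm on the $K$-vector space $\bar M$.

Fix $0<\varepsilon<t-t_0$. Choose a nearly orthogonal basis of $\bar M$ and nearly optimal lifts $b_i\in M$, so that each $x\in M$ can be written
\[
x=\sum[c_i]b_i+\pi x',\qquad x'\in M,\quad w_{t_0}([c_i]b_i)\ge w_{t_0}(x)-\varepsilon .
\]
Iterating gives $x=\sum_i\big(\sum_j[c_{ij}]\pi^j\big)b_i$ with $v(c_{ij})+j(t_0+\varepsilon)$ bounded below. So the $b_i$ span $P\otimes B_t$. They are independent because their reductions are.
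\end{proof}

The next lemma is the heart of the proof. The point is that $t$ does not depend on $m$.

\begin{lemma}\label{split}
Let $B_{t_0}=P_0\subset P_1\subset\cdots$ be a compatible system of Galois $B_{t_0}$-algebras with groups $\ZZ/p^m$. Let $s_m\colon P_m\to E$ be $B_{t_0}$-algebra homomorphisms. Then there is $t$ such that $s_m(P_m)\subset B_t$ for all $m$.
\end{lemma}

\begin{proof}
Put $N=p^m$. The conjugates of $s_m$ identify $P_m\otimes E$ with $E^N$, with $s_m$ as first coordinate. For $t>t_0$, let $D_m(t)$ be the infimum of the discrepancies of the bases of $P_m\otimes H_t$. By Lemmas~\ref{free} and~\ref{adapted}, it suffices to consider adapted bases of $P_m\otimes B_t$.

\smallskip\noindent\textbf{Step I}: $D_m$ is non-increasing.

For an adapted basis $b$, the discriminant lies in $A_t^\times$, and the characteristic polynomial of each $b_i$ has coefficients in $A_t$. Lemma~\ref{rings}(2) gives $d_{t'}(b)\le d_t(b)$ for $t'\ge t$.

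\smallskip\noindent\textbf{Step II}: A formula for $D_m$.

The algebras $P_m\otimes H_t$ correspond to a $\ZZ_p$-valued character of the absolute Galois group of $H_t$. If it is trivial, then $D_m(t)=0$. Otherwise let $p^a\ZZ_p$ be its image and $\bigcup F_k$ the extension it cuts out. For $m\ge a$ the algebra $P_m\otimes H_t$ is a product of copies of $F_{m-a}$. We claim that
\begin{equation}\label{formula}
D_m(t)=p^m(p-1)\sum_{k<m-a}\mu_k .
\end{equation}
The inequality $\ge$ follows by applying Proposition~\ref{dominance}(1) to the entries of the matrix $(\Tr(b_ib_j))$. For the converse, let $x\in F_{k+1}$ have $w_t(\sigma^{p^k}x/x-1)=\mu'<\infty$. Then the basis $1,x,\dots,x^{p-1}$ of $F_{k+1}/F_k$ has discrepancy $p(p-1)\mu'$. For product bases in successive extensions, the discrepancy divided by the degree is additive. This proves \eqref{formula}.

\smallskip\noindent\textbf{Step III}: There is $t_2$ with $D_m(t_2)=0$ for all $m$.

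Fix $t_1>t_0$. Since $w_t(p)\ge t$, we can choose $t_2>t_1$ with $w_{t_2}(p)>4w_{t_1}(p)$. Step~I, \eqref{formula} and Proposition~\ref{dominance}(1) give
\[
D_m(t_2)\le D_m(t_1)\le mp^mw_{t_1}(p).
\]
Suppose that some $\mu_k$ is positive at $t_2$. By Proposition~\ref{dominance}(2), $\mu_j\ge w_{t_2}(p)/2p$ for all large $j$. Then \eqref{formula} gives $\liminf D_m(t_2)/(mp^m)\ge w_{t_2}(p)/4$, a contradiction.

\smallskip\noindent\textbf{Step IV}: Every $t>t_2$ has the required property.

Fix $m$ and $\varepsilon>0$ with $2N\varepsilon<t-t_2$. Choose an adapted basis $b$ at $t_2$ with $d_{t_2}(b)<\varepsilon$. Scale it by Teichm\"uller representatives so that $0\le w_{t_2}(b_i)<\varepsilon/N$. The characteristic polynomials of the $b_i$ then reduce to polynomials over $\cO$, so $\bar b_i\in\cO^N$. Also
\[
2v(\det\bar b)=w_{t_2}(\disc b)<3\varepsilon .
\]
By Cramer's rule there is $x=\sum[c_i]b_i$ with $\bar x=(1,0,\dots,0)$ and $w_{t_2}(x)\ge-2\varepsilon$.

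Let $Q$ be the characteristic polynomial of $x$. The coefficients of $Q(X)-X^{N-1}(X-1)$ lie in $\pi A_{t_2}$ and have $w_{t_2}\ge-2N\varepsilon$. So they lie in $I_t$. By Lemma~\ref{hensel}(1), the root $\xi=s_m(x)$ lies in $1+I_t$, and so does $Q'(\xi)$. Put $Q_1=Q/(X-\xi)$. For every $y\in P_m$ we obtain
\[
s_m(y)=\Tr\big(yQ_1(x)\big)/Q'(\xi)\in B_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Criterion~$\bigstar$]
Let $h\circ f=g\circ h$, where $g$ is a germ and $h=\sum h_jz^j$. Replacing $f$ and $g$ by their $q$-th iterates, we may assume that they are tangent to the identity. Both are slowly ramified. We may also assume that both are normalized as in Proposition~\ref{congruence}(3), since this changes $h$ only by linear maps.

Let $(L_m,\pi_m)$ be the tower of $f$, and let $\pi_m'$ be the components of $h(z)\in X$. Then $(L_m,\pi'_m)$ is the tower of $g$. Put $S_m'=\cO\ps{\pi_m'}$, and form the rings $B_t$ for $(L_0,\pi_0)$.

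Write $p=\sum[c_i]\pi_0'^{\,i}$, so that $c_i\in\cO$. The series $\sum[c_i]Y^i-p$ is a unit of $W(K)\ps Y$ times an Eisenstein polynomial, so $\pi_0'$ is a simple root of it. By Lemmas~\ref{hensel}(2) and~\ref{rings}, there is $t_0$ with $\pi_0'\in I_{t_0}\cap B_{t_0}^\times$. Hence $S_0'\subset A_{t_0}$, and $w_{t_0}\ge0$ on $S'_0$.

By Proposition~\ref{congruence}(2) and (3), the rings $R_m=B_{t_0}[\pi_m]$ and $R_m'=B_{t_0}[\pi_m']$ are $\sigma$-stable and free of rank $p^m$ over $B_{t_0}$, with unit discriminant. So they are Galois algebras, and so is
\[
P_m=(R_m\otimes R_m')^{\sigma\otimes\sigma}.
\]
By Galois descent, $R_m\otimes R_m'=R_m\otimes P_m$. The multiplication map $R_m\otimes R_m'\to L_m$ restricts to $s_m\colon P_m\to L_0$. Lemma~\ref{split} now gives one $t$ such that $\pi_m'\in B_t[\pi_m]$ for all $m$.

Since $\pi_0\in\pi_m^{p^m}S_m^\times$, the ring $B_t[\pi_m]$ lies in the ring $B_{t/p^m}$ formed for $(L_m,\pi_m)$, and $w_{t/p^m}$ extends $w_t$. As $\pi_m'$ is integral over $S_0'$, we get $w_{t/p^m}(\pi_m')\ge0$. By (F2), this says that $v(h_j)+jt\ge0$ for $j<r_m$. Letting $m\to\infty$, we conclude that $h$ converges.
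\end{proof}

\subsection{Proof of Proposition~\ref{dominance}}\label{s:dominance}
Replacing $F_0$ by $F_k$, we may assume $k=0$. Put $s=\sigma-1$.

(1) Take $x\in F_1$ with $y=sx\ne0$. From $(1+s)^px=x$ we get
\[
-py=s^{p-1}y+\sum_{j=2}^{p-1}\binom pj s^{j-1}y .
\]
If $(p-1)\mu_0>w(p)$, every term on the right has valuation greater than $w(py)$, which is absurd. The trace estimate follows because $\Tr\equiv s^{p-1}$ modulo $p\ZZ[\sigma]$.

(2) We may assume $\mu_1<w(p)/2p$. Let $\tau=\sigma^p$ and $\Delta=\tau-1$, and let $\Tr$ and $\Nm$ refer to $F_2/F_1$. Put $\nu=\inf_{x\in F_2^\times}w(sx/x)$.

For $a=sx/x$ we have $\Nm(1+a)=\sigma(\Nm x)/\Nm x$, so $w(\Nm(1+a)-1)\ge\mu_0$. On the other hand, $\Nm(1+a)-1-\Nm a$ is the trace of a sum of nonempty products of conjugates of $a$. Hence $pw(a)\ge\min\{\mu_0,\ w(a)+(p-1)\mu_1\}$, and therefore
\begin{equation}\label{nu}
\nu\ge\min\{\mu_0/p,\ \mu_1\}.
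\end{equation}

Choose $x\in F_2$ with $\mu'=w(\Delta x/x)<w(p)/2p$, and put
\[
y=x^{p-1}\Big/\prod_{j=1}^{p-1}(x-\tau^jx),\qquad Z=s^{p-1}\Delta^{p-2}y .
\]
Then $w(y)=-(p-1)\mu'$, and $\Tr y=1$ by Euler's formula. Modulo $p\ZZ[\sigma]$ we have $s^p\equiv\Delta$ and $\Delta^{p-1}\equiv\Tr$. So both $sZ-1$ and $\Delta Z$ lie in $p\ZZ[\sigma]y$.

Let $Z_1=\Tr(yZ)\in F_1$. Then $Z_1-Z=\sum_j\tau^jy\cdot(\tau^jZ-Z)$ has valuation at least $w(p)-2(p-1)\mu'>0$. It follows that $w(sZ_1)=0$. Hence $w(Z_1)\le-\mu_0\le0$, and $w(Z)=w(Z_1)$. But by the definition of $Z$,
\[
w(Z)\ge-(p-1)\mu'+(p-2)\mu_1+(p-1)\nu .
\]
Letting $\mu'$ tend to $\mu_1$ gives $\mu_1\ge\mu_0+(p-1)\nu$. In particular $\mu_1\ge\mu_0$, so $\nu\ge\mu_0/p$ by \eqref{nu}. Therefore $\mu_1\ge(2-1/p)\mu_0\ge\frac32\mu_0$. \qed

\section{Proof of the congruence property}\label{s:congruence}

We prove uniqueness in \S\ref{s:unique}, build finite approximations to the tower in \S\ref{s:finite}, and pass to the limit in \S\ref{s:limit}.

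\subsection{Uniqueness}\label{s:unique}

\begin{lemma}\label{unique}
Two towers with the same algebraically closed residue field and the same series $f$ are isomorphic, by a map respecting the residue field, $\sigma$ and the $\pi_m$. They have characteristic $0$ if and only if $f$ is slowly ramified.
\end{lemma}

\begin{proof}
The last statement follows from (F4).

In characteristic $p$, normalize the valuation so that $\pi_0$ has valuation $1$. Then $\pi_n/\pi_{n+1}^p-1$ has valuation at least $i_n/p^{n+1}$. Hence so does $z^{1/p^n}/\pi_n-1$. These bounds tend to infinity, so
\[
\pi_m=\lim_{n\to\infty}\prod_{0\le j<p^{n-m}}(\sigma^{jp^m}z)^{1/p^n}.
\]
Thus $f$ determines the tower inside the completed perfection of $X$.

In characteristic $0$, we use (F3) and the tilting equivalence \cite{Sch12}. The completed algebraic closures $C,C'$ of the two base fields have a common tilt $C^\flat$. Both absolute Galois groups are identified with the group $G$ of continuous automorphisms of $C^\flat$ that extend elements of $\sigma^{\ZZ_p}$. Let $\theta,\theta'$ be Fontaine's maps from $W(O_{C^\flat})$ onto $O_C,O_{C'}$.

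Let $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in C^\flat$ be a system of primitive roots of unity of $C$. Then $G$ acts on $\log\theta'([\epsilon])\in C'$ through a character $G\to\ZZ_p^\times$ with infinite image. By Tate's theorem \cite[\S3.3]{Tat67}, such an infinitely ramified character has no nonzero eigenvector in $C'$. So the logarithm vanishes, and some $\epsilon^{p^j}$, $j\in\ZZ$, is a system of primitive roots of unity of $C'$.

If $z$ has valuation $1$, then $\epsilon-1$ has valuation $p\ord_{L_0}(p)/(p-1)$. By (F4) this is $\lim i_n/p^n$. The same holds for $\epsilon^{p^j}-1$, so $j=0$. Now $\ker\theta$ and $\ker\theta'$ are both generated by $\sum_{i<p}[\epsilon^{i/p}]$ \cite{Fon94}. So $C\cong C'$ equivariantly, and taking invariants identifies the fields $L_m$. The induced map on $X$ is the identity, so the $\pi_m$ correspond.
\end{proof}

\subsection{Finite approximations}\label{s:finite}
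The following construction comes from Lubin's proof of Sen's theorem \cite{Lub95}. Fix $n\ge1$, and put
\[
F=\sum[a_j^{1/p^n}]z^j\in W(K)\ps z,\qquad G=F^{\circ p^{n-1}},\qquad\Phi=\frac{G^{\circ p}(z)-z}{G(z)-z}.
\]
The series $\Phi$ is the sum over $0\le j<p$ of the divided differences of $G^{\circ j}$ at $(G(z),z)$. So it has coefficients in $W(K)$, and $\Phi(0)=p$. Its reduction has order $d=i_n-i_{n-1}$. By Weierstrass preparation, $W(K)\ps z/(\Phi)$ is the valuation ring of a local field $M$ with $\ord(p)=d$. The class $\pi$ of $z$ is a uniformizer.

The reduction of $(G-z)/z^2$ has order $i_{n-1}-1$, which is less than $d$ by \eqref{monotone}. So $G(\pi)\ne\pi$, and $\pi$ has exact period $p^n$ under $F$. Then so does $F(\pi)$, which is therefore a root of $\Phi$. Thus $\sigma\pi=F(\pi)$ defines an automorphism of $M$ of order $p^n$.

Let $M_m$ be the fixed field of $\sigma^{p^m}$, and let $\pi_m=\Nm_{M/M_m}\pi$. For fixed $m$ and large $n$ we have $d>i_m+1$, so the smallest break of $M/M_m$ is $i_m$. Taking norms in $\sigma\pi=F(\pi)$ and using (F1), we obtain \eqref{cong}. The equation $\Phi(\pi)=0$ also gives
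\begin{equation}\label{p}
p\equiv-[\epsilon_n]\pi_0^{e_n}\pmod{\pi_0^{e_n+1}},\qquad e_n=d/p^n,\quad\epsilon_n=(\delta_n/\delta_{n-1})^{1/p^n}.
\end{equation}

\begin{lemma}\label{finite}
Suppose $f\in\cO\ps z$.
\begin{enumerate}
\item The sets $S_m=\cO\ps{\pi_m}\subset M_m$ are $\sigma$-stable rings, and $\pi_m\in\pi_{m+1}^p(1+\pi_{m+1}S_{m+1})$ for $m<n$.
\item Suppose also that $f^{\circ p^k}-z\in\delta_kz^{i_k+1}(1+z\cO\ps z)$ for all $k$. Then $\tau\pi_m-\pi_m$ is a monomial times a unit of $S_m$ for all $\tau\ne1$ in $\Gal(M_m/M_0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $F$ and $\Phi$ have coefficients in $W(\cO)$. So Lemma~\ref{expansion} applies to $S=S_n$, and $\sigma\pi\in\pi(1+\pi S)$. It follows that $\pi_m\in\pi^{p^{n-m}}(1+\pi S)$ and $S_m=S\cap M_m$. This gives (1).

(2) The hypothesis and the equation $\Phi(\pi)=0$ give $p\in[\epsilon_n]\pi^dS^\times$. The argument for \eqref{monotone} gives $v(\delta_{k+1})\ge pv(\delta_k)$. Let $0<j<p^n$, and let $p^k$ be the largest power of $p$ dividing $j$. Then
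\[
\sigma^j\pi-\pi\in[\delta_k^{1/p^n}]\pi^{i_k+1}S^\times+p\pi^2S .
\]
The second term can be absorbed in the first, because $d\ge i_k$ and $v(\delta_n/\delta_{n-1})\ge v(\delta_k)$. This proves (2) for $m=n$.

For $m<n$ we argue as in \cite[IV, Proposition~3]{Ser79}. Let $P\in S_m[X]$ be the minimal polynomial of $\pi$. By the case just proved, $(\tau P)(\pi)$ is a monomial times a unit of $S$. Since $S_m=S_0[\pi_m]$, the element $\tau\pi_m-\pi_m$ divides $\tau P-P$, and hence divides $(\tau P)(\pi)$. Conversely, write $\pi_m=Q(\pi)$ with $Q\in S_0[X]$. Then $\tau P$ divides $Q-\tau\pi_m$, so $(\tau P)(\pi)$ divides $\pi_m-\tau\pi_m$. The two elements are therefore associates in $S$. We conclude using $S^\times\cap M_m=S_m^\times$.
\end{proof}

\subsection{Proof of Proposition~\ref{congruence}}\label{s:limit}
By the \emph{constants} of the $n$-th approximation we mean the coefficients in the expansions of $p$, $\pi_{m-1}$ and $\sigma^j\pi_m-\pi_m$ with respect to $\pi_m$. We claim that each constant is independent of $n$ for large $n$.

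Fix a non-principal ultrafilter, and let $K^*$ be the ultrapower of $K$. It is algebraically closed. Given a sequence $n_l\to\infty$, take the ultraproduct of the corresponding rings $O_{M_m}$ and divide by $\bigcap_N(\pi_m^N)$. The result is a discrete valuation ring with residue field $K^*$. It is complete, because ultraproducts are countably saturated. Its Teichm\"uller map is the ultraproduct of the Teichm\"uller maps.

As $m$ varies, these rings form a tower. Indeed, $\sigma$ has exact order $p^m$ at level $m$ because the breaks $i_k$ are finite. By \eqref{cong} the series of this tower is $f$. By Lemma~\ref{unique}, its constants do not depend on the sequence $(n_l)$. If some constant differed at $n_l$ and $n_l+1$ for all $l$, these two sequences would give different towers. This proves the claim.

So the constants of the tower over $K^*$ lie in $K$. By Lemma~\ref{expansion}, the subrings $K\ps{\pi_m}$ form a tower over $K$ with series $f$. Together with Lemma~\ref{unique}, this proves (1). Part (2) follows from Lemma~\ref{finite}(1).

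For (3), the integers $e_n$ in \eqref{p} are bounded. So the claim shows that $\epsilon_n$ is eventually constant. After a linear conjugation, $f\in\cO\ps z$. By \cite[Lemmas~2.3 and~2.4]{LRLb}, a nonzero periodic point $x$ with $v(x)>0$ has minimal period $p^n$ for some $n$, and satisfies $v(x)\le v(\delta_0)$ if $n=0$ and $v(x)\le v(\epsilon_n)$ if $n\ge1$. Hence $0$ is isolated.

After a further linear conjugation, no $f^{\circ p^k}-z$ has a nonzero root in the open unit disc. By the Newton polygon, the hypothesis of Lemma~\ref{finite}(2) holds. Its conclusion says that the first nonzero coefficient of $\tau\pi_m-\pi_m$ has the least valuation, and this property passes to the limit. \qed

\section{Proof of Theorem~\ref{main}}

Part (2) is Criterion~$\bigstar$.

\subsection{Germs of finite order}
Let $f,g\in\cO\ps z$ have order $n$, and let $h\circ f=g\circ h$. Put $N_f=\prod_{j<n}f^{\circ j}$. The invariants of $f$ form the ring $K\ps{N_f}$, so $N_g\circ h=\phi\circ N_f$ for some series $\phi$. Also $N_g'\ne0$, since $K(\!(z)\!)/K(\!(N_g)\!)$ is separable.

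Let $\phi_1$ be a long truncation of $\phi$. Hensel's lemma gives $h_1$, $z$-adically close to $h$, with $N_g\circ h_1=\phi_1\circ N_f$. It converges by Lemma~\ref{hensel}(2). The series $h_1\circ f\circ h_1^{-1}$ preserves $N_g$, so it is an iterate of $g$. It is close to $g$, so it equals $g$. This proves (1).

\subsection{Two reductions}
For (3) we may assume that $f$ is tangent to the identity, as follows. Normalize $f$ to lie in $\cO\ps z$. As $n\to\infty$ with $p^n\equiv1\pmod q$, the iterates $f^{\circ p^n}$ converge $z$-adically to some $f_0\in\cO\ps z$ of order $q$. Conjugating by $q^{-1}\sum_{j<q}\lambda^{-j}f_0^{\circ j}$, we may assume $f_0=\lambda z$. Then $f=\lambda zU(z^q)$ with $U(0)=1$.

The germ $\check f(x)=xU(x)^q$ has $i_n(\check f)=i_n(f)/q$. By taking $q$-th roots, any conjugate of $\check f$ by a series tangent to the identity lifts to a conjugate of $f$, and convergence is preserved. A conjugacy between two such lifts commutes with $f_0=\lambda z$, so it descends. It therefore suffices to treat $\check f$, using conjugacies tangent to the identity.

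Next we bound the ambiguity in a formal conjugacy.

\begin{lemma}\label{jets}
Let $f$ be tangent to the identity and of infinite order. For each $N$, the invertible series commuting with $f$ have only finitely many classes modulo $z^N$.
\end{lemma}

\begin{proof}
Otherwise an ultraproduct gives an invertible series $c$ over $K^*$ that commutes with $f$ and is not defined over $K$. Let $R$ be the domain $K^*\otimes_KK^*$, and let $\mathfrak p$ be the kernel of the multiplication map $R\to K^*$. The two copies $c_1,c_2$ of $c$ give a series $b=c_1\circ c_2^{-1}$ with $b\ne z$ and $b\equiv z\pmod{\mathfrak p}$.

Put $b_1=b\circ f^{\circ p^n}$ with $n$ large. The first nonzero coefficient $a$ of $b_1-z$ lies in $\mathfrak p$, and the coefficient of $z^{i_n+1}$ does not. Let $V$ be a valuation ring dominating $R_{\mathfrak p}$. Localizing $V/\bigcap_j a^jV$ at the radical of $(a)$ gives a valuation ring of rank one that contains $K$ and in which $a$ is a nonzero non-unit.

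By the Newton polygon, $b_1$ has a nonzero fixed point $x$ in the open unit disc of a complete algebraically closed extension. The $f$-orbit of $x$ consists of fixed points of $b_1$ of equal absolute value, so it is finite. But for $j\geq1$ the series $f^{\circ j}-z$ is a power of $z$ times a unit of $K\ps z$, so it cannot vanish at $x$. This is a contradiction.
\end{proof}

\subsection{Twisting the tower}\label{s:twist}
Let $f\in\cO\ps z$ be tangent to the identity, of infinite order and not slowly ramified. Its tower has characteristic $p$, and $r_m/p^m\to\infty$. We twist the tower by covers that are formally trivial but split only on smaller and smaller discs. If necessary, we work in this subsection over a subfield of $K$ with countable value group. The expansions that we obtain remain valid over $K$.

Fix $t$, and write $A,H,w$ for the objects $A_t,H_t,w_t$ formed for $(L_0,\pi_0)$. The ring $A$ is a principal ideal domain. The ring $R_m=A[\pi_m]$ is $\sigma$-stable and free of rank $p^m$. The algebra $R_m\otimes H$ is a field, since $w(\pi_m)=t/p^m$.

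Let $\theta=(\theta_j)_{j\ge0}$ be a sequence in $K$ with $v(\theta_j)\ge-p^jt$, and let $c$ be the Witt vector $(\theta_0\pi_0,\theta_1\pi_0,\dots)$. Write $\mathrm F$ for the Frobenius of Witt vectors. The equation $\mathrm FT-T=c$ in length $m$ defines a Galois $A$-algebra $Q_m$, with generator $\rho\colon T\mapsto T+1$. Put
\[
C_m=(R_m\otimes Q_m)^{\sigma\otimes\rho^{-1}} .
\]
By descent, $C_m\otimes Q_m=R_m\otimes Q_m$. So $C_m$ is free over $A$ and has the same discriminant ideal as $R_m$. The formal solution $T=-\sum_{l\ge0}\mathrm F^lc$ gives a $\sigma$-equivariant identification $C_m\otimes_A O_{L_0}=O_{L_m}$. We use it to view $C_m$ as a subring of $L_m$.

We need the ramification theory of $H$; compare \cite{Hub01}. The field $H$ is defectless \cite[\S6.3]{Tem10}. Its residue field is algebraically closed and its value group is $v(K^\times)\oplus\ZZ t$. So a Galois extension of degree $N$, with group $\Gamma$, has an orthogonal basis $1,x,\dots,x^{N-1}$, where $w(x)=t/N$. Put
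\[
\iota(\gamma)=w(\gamma x/x-1)=\min_{y\neq0} w(\gamma y/y-1),\qquad\varphi(s)=\sum_{\gamma\in\Gamma}\min\{\iota(\gamma),s\},
\]
and $\Gamma^{\varphi(s)}=\{\gamma\mid\iota(\gamma)\ge s\}$. The divisibility argument of Lemma~\ref{finite}(2), with $X$ given weight $w(x)$, shows that in a quotient of $\Gamma$ the number $\iota(\bar\gamma)$ is the sum of $\iota(\gamma)$ over the lifts $\gamma$ of $\bar\gamma$. As in \cite[IV, \S3]{Ser79}, it follows that the filtration $\Gamma^u$ passes to quotients.

For a character $\chi$ of $p$-power order, let $\sw(\chi)$ be the largest $u$ with $\chi(\Gamma^u)\ne0$, and put $\sw(0)=0$. Then $\sw(\chi+\psi)\le\max\{\sw\chi,\sw\psi\}$, with equality if $\sw\chi\ne\sw\psi$.

\begin{lemma}\label{breaks}
The algebra $C_m\otimes H$ is a field, and it has the same numbers $\iota(\sigma^j)$ as $R_m\otimes H$.
\end{lemma}

\begin{proof}
Let $\chi$ and $\psi$ be the $\ZZ_p$-valued characters attached to $(R_m\otimes H)_m$ and $(Q_m\otimes H)_m$. Then $(C_m\otimes H)_m$ corresponds to $\chi+\psi$.

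Since $\sigma^{p^k}\pi_m/\pi_m-1\in\pi_m^{i_k}S_m$, we have $\iota(\sigma^{p^k})\ge i_kt/p^m$ in $R_m\otimes H$. By the formula for $\varphi$ and (F4),
\[
\sw(\chi\bmod p^{k+1})=\varphi(\iota(\sigma^{p^k}))\ge u_kt\ge p^kt .
\]
On the other hand $\psi=\sum p^j\psi_j$, where $\psi_j$ is given by $[x_j]$ with $x_j=\theta_j\pi_0$. If $w(x_j)>0$, then $\psi_j=0$. Otherwise $\psi_j$ comes from the subfield $\FF_p(\!(1/x_j)\!)$ of $H$. The uniformizers of the extensions of this subfield can be used to compute $\iota$. So by (F4) the breaks of $\psi_j$ are $-p^lw(x_j)$, $l\geq0$. Since $-w(x_j)<p^jt$, we get $\sw(\psi\bmod p^{k+1})<p^kt$.

Thus $\chi+\psi$ and $\chi$ have the same positive value of $\sw$ modulo every $p^{k+1}$. So $\chi+\psi$ is surjective. These values also determine the numbers $\iota(\sigma^{p^k})$ recursively.
\end{proof}

Let $N=p^m$. Call $y\in C_m$ a \emph{coordinate} if $w(y)=t/N$ and $y\equiv\pi_m\pmod{\pi_m^2}$.

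\begin{lemma}\label{coordinate}
Coordinates exist. If $y$ is a coordinate and $x=\sum c_jy^j\in C_m$, then $v(c_j)+jt/N\ge w(x)$ for all $j$.
\end{lemma}

\begin{proof}
For nonzero $x\in C_m$, define $\deg x$ by $w(x)\in v(K^\times)+(\deg x)t/N$. It is the degree of the dominant monomial of the norm of $x$ in $A$. So $\deg x\ge\ord x\ge0$. The norm also shows that $v(\bar x)\ge w(x)$.

By Hadamard's inequality, orthogonal bases have the least discrepancy, namely $N\sum_{\gamma\ne1}\iota(\gamma)$. By Lemma~\ref{adapted}, some $A$-basis $b$ of $C_m$ attains this minimum. The $\deg b_j$ are distinct modulo $N$, since otherwise cancelling leading terms over $H$ would lower the discrepancy.

By Lemma~\ref{breaks}, $b$ has the same discrepancy as the basis $(\pi_m^j)$ of $R_m$. Their discriminants differ by a unit of $A$. Hence $\sum\deg b_j=\sum_{j<N}j$, so the degrees are $0,1,\dots,N-1$. Take $b_j$ of degree $1$. Then $b_j-\bar b_j$ has degree at most $1$ and order at least $1$. So a constant multiple of it is a coordinate.

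For any coordinate $y$, the powers $y^j$, $j<N$, form an orthogonal basis with the same degrees as $b$. So the determinant of the transition matrix has dominant monomial of degree $0$, and it is a unit of $A$. Thus $C_m=A[y]$. The norm of $y$ lies in $\pi_0A^\times$, so $\pi_0\in yC_m$. Every $x\in C_m$ is therefore $\bar x+yx'$ with $x'\in C_m$ and $w(x')\ge w(x)-t/N$. The estimate follows by induction.
\end{proof}

We choose coordinates $y_m$ inductively, so that $\Nm y_{m+1}\equiv y_m\pmod{\pi_m^{r_m}}$, where $\Nm$ is the norm to $L_m$. Given $y_m$ and any coordinate $y\in C_{m+1}$, the element $\Nm y$ is a coordinate of $C_m$. Write $y_m=\sum c_j(\Nm y)^j$, and put $y_{m+1}=\sum_{j\le r_m}c_j^{1/p}y^j$. This is a coordinate by Lemma~\ref{coordinate}, and it has the required norm by (F1).

By (F2), the $y_m$ define a uniformizer $z_\theta\equiv z\pmod{z^2}$ of $X$. Write $\sigma z_\theta=g_\theta(z_\theta)$. Lemma~\ref{coordinate}, applied to $\sigma y_m$, shows that the $j$-th coefficient of $g_\theta$ has valuation at least $-(j-1)t$. So $g_\theta$ is a germ formally conjugate to $f$.

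\subsection{Separating the twists}
Choose $\beta_k$ in the field used in \S\ref{s:twist} such that $\ell_k=-v(\beta_k)$ lies in $(p^kt/2,\,p^kt)$. Put $\Theta=\prod_k\beta_k\overline{\FF}_p$. Suppose that the germs $g_\theta$, $\theta\in\Theta$, form only countably many analytic classes.

For $G\in\cO\ps z$ and $s>t$, let $\Theta(G,s)$ be the set of $\theta\in\Theta$ for which $X$ has a uniformizer $x$ with
\begin{equation}\label{x}
\sigma x=G(x),\qquad z_\theta\in\alpha x\,\cO\ps x^\times\quad\text{for some $\alpha$ with }v(\alpha)=s .
\end{equation}
A conjugacy between two germs $g_\theta$ has a root of unity as its linear coefficient, because they have the same $\delta_0$. So, by rescaling one representative of each class, we see that countably many sets $\Theta(G,s)$ cover $\Theta$.

\begin{lemma}\label{few}
Fix $G$, $s$ and $k$ with $\ell_k>2s$. Among the elements of $\Theta(G,s)$ with given $\theta_0,\dots,\theta_{k-1}$, only finitely many values of $\theta_k$ occur.
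\end{lemma}

\begin{proof}
Let $C_n^+=\{y\in C_n\mid w(y)\ge0\}$. Suppose that $x=(x_m)$ satisfies \eqref{x}. By (F2) and Lemma~\ref{coordinate}, for all $m\ge n$ we have
\[
C_n^+\subset C_m^+\subset\cO\ps{x_m}+\pi_m^{r_m}O_{L_m}.
\]
Apply Proposition~\ref{congruence}(2) to $G$, and then Lemma~\ref{expansion}. Since $r_m/p^m\to\infty$, we obtain
\begin{equation}\label{contain}
C_n^+\subset\cO\ps{x_n}\qquad(n\ge0).
\end{equation}

Choose a Witt vector $Y$ of length $k+1$ over the fraction field of $R_{k+1}$ with $\sigma Y=Y+1$. Then $Y+T$ is fixed by $\sigma\otimes\rho^{-1}$. Let $\eta_\theta$ be its last component. The components of $T$ have $w$ bounded below independently of $\theta$. So there is a nonzero $D\in C_0^+$, independent of $\theta$, with $D\eta_\theta\in C_{k+1}^+$. In $L_{k+1}$ we have
\[
\eta_\theta=\eta-\sum_{l\ge0}(\theta_k\pi_0)^{p^l},
\]
where $\eta$ depends only on $\theta_0,\dots,\theta_{k-1}$.

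Suppose that infinitely many values of $\theta_k$ occur. The corresponding uniformizers $x$ differ by series commuting with $G$. By Lemma~\ref{jets}, for any $m$ we can find $\theta,\theta'$ among them with $\beta=\theta_k-\theta_k'\ne0$ and $x\equiv x'\pmod{z^{r_m}}$. Then $x_m\equiv x_m'\pmod{\pi_m^{r_m}}$. Given $n$, we take $m$ large and apply the norm to get $x_{k+1}\equiv x_{k+1}'\pmod{\pi_0^n}$. By \eqref{contain} and Lemma~\ref{expansion}, the first $n$ coefficients of
\[
D(\eta_{\theta'}-\eta_\theta)=\sum_{l\ge0}D\,(\beta\pi_0)^{p^l}
\]
with respect to $x_0$ lie in $\cO$.

By \eqref{contain}, both $D$ and $\pi_0$ lie in $\cO\ps{x_0}$. By \eqref{x}, the leading coefficient of $\pi_0$ has valuation $s$. Write $D=a\pi_0^d+\cdots$ with $a\neq0$, and consider the coefficient of $x_0^{d+p^l}$ in the sum above. The $l$-th term contributes an element of valuation
\[
v(a)+ds+p^l(s-\ell_k).
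\]
The earlier terms contribute elements of valuation at least $-p^{l-1}\ell_k$, and the later terms contribute nothing. Since $\ell_k>2s$, this coefficient has negative valuation for some $l$ that does not depend on $\theta,\theta'$. Taking $n>d+p^l$ gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
Enumerate the covering sets as $\Theta(G_n,s_n)$, and choose $k_1<k_2<\cdots$ with $\ell_{k_n}>2s_n$. Build $\theta\in\Theta$ one entry at a time. At the index $k_n$, avoid the finitely many values that Lemma~\ref{few} allows for $\Theta(G_n,s_n)$. The resulting $\theta$ lies in none of the covering sets, a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{binomial} and~\ref{isolated}}

\begin{proof}[Proof of Theorem~\ref{binomial}]
Suppose that $f$ has infinite order and $f'=1$. Then $f^{\circ p^k}-z=G^p$ for a series $G$ of order $(i_k+1)/p$. Let $U$ be composition with $f^{\circ p^k}$. Then
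\[
f^{\circ p^{k+1}}-z=\big((U-1)^{p-1}G\big)^p .
\]
Since $U-1$ raises orders by at least $i_k$, we get $i_{k+1}\ge(p^2-p+1)i_k$ for all $k$. By Theorem~\ref{main}(3), $f$ is not rigid. This includes $f=z+az^{n+1}$ with $p\mid n+1$.

Now let $f=z+az^{n+1}$ with $p\nmid n+1$. If $p\mid n$, then $i_k=np^k$ by \cite{Sen69}. If $p\nmid n$, then $p$ is odd, and $z\mapsto z^n$ semiconjugates $f$ to $\check f(x)=x(1+ax)^n$. For odd $p$, a series $x+b_1x^2+b_2x^3+\cdots$ with $b_1\ne0$ and $b_2\ne b_1^2$ has $i_k=1+p+\cdots+p^k$ \cite[Theorem~E]{LRLa}. For $\check f$ we have $1-b_2/b_1^2=(n+1)/2n\ne0$. Hence
\[
i_k(f)=n\,i_k(\check f)=n(1+p+\cdots+p^k).
\]
In both cases $f$ is slowly ramified, and so it is rigid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{isolated}]
Apply Proposition~\ref{congruence}(3) to $f^{\circ q}$, which has the same periodic points as $f$ near $0$.
\end{proof}

\end{document}
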